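# A calculus proof that frame soft shrinkage is a proximity operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geppert and Plonka proved that the frame soft shrinkage operator $T^\dagger S_\gamma T$ is a proximity operator for the inner product $\langle Tx,Ty\rangle$. We give a self-contained proof that consists of one change of variable and one derivative. It rests on the fact that the scalar functions $S_\gamma(t)$ and $t-S_\gamma(t)$ are both nondecreasing. The same two steps prove the known extension to arbitrary proximity operators on Hilbert spaces.

## 1. The theorem

Let $T\in\mathbb R^{L\times N}$ have rank $N\le L$. Write $T^*$ for its transpose and $T^\dagger=(T^*T)^{-1}T^*$ for its Moore–Penrose inverse. Equip $\mathbb R^N$ with
$$
\langle x,y\rangle_T=\langle Tx,Ty\rangle,\qquad \|x\|_T=\|Tx\|,
$$
where the right-hand sides are Euclidean. For $\gamma>0$, soft shrinkage is the function
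$$
S_\gamma(t)=\operatorname{sign}(t)\max\{|t|-\gamma,0\},
$$
applied to vectors componentwise.

**Theorem 1** (Geppert and Plonka [1, Theorem 3.5]). *There is a convex, lower semicontinuous function $\Phi:\mathbb R^N\to\mathbb R$ whose proximity operator with respect to $\langle\cdot,\cdot\rangle_T$ is $T^\dagger S_\gamma T$. That is, for every $y\in\mathbb R^N$, the point $T^\dagger S_\gamma(Ty)$ is the unique minimizer of*
$$
x\longmapsto \Phi(x)+\tfrac12\|x-y\|_T^2 .
$$

## 2. The proof

Let $h$ be the Huber function, defined by $h(0)=0$ and $h'(t)=t-S_\gamma(t)$. This derivative is $t$ clipped to $[-\gamma,\gamma]$, so $h$ is continuously differentiable, convex and $\gamma$-Lipschitz. Put $H(u)=\sum_{j=1}^L h((Tu)_j)$ and
$$
\Phi(x)=\sup_{u\in\mathbb R^N}\Big\{H(u)-\tfrac12\|Tu-Tx\|^2\Big\}. \tag{1}
$$

**Step 1: substitute $u=x+v$.** This gives
$$
\Phi(x)=\sup_{v\in\mathbb R^N}\Big\{H(x+v)-\tfrac12\|Tv\|^2\Big\}. \tag{2}
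$$
As a supremum of continuous convex functions of $x$, the function $\Phi$ is convex and lower semicontinuous. It is finite because $H$ grows at most linearly and the quadratic form $\|Tv\|^2$ is positive definite.

**Step 2: differentiate in $u$.** For $a\in\mathbb R$, the derivative
$$
\frac{d}{dt}\Big(h(t)-\tfrac12(t-a)^2\Big)=a-S_\gamma(t)
$$
is nonincreasing in $t$. The expression in braces in (1) is a sum of such terms, with $t=(Tu)_j$ and $a=(Tx)_j$. It is therefore concave in $u$, with Euclidean gradient $T^*\big(Tx-S_\gamma(Tu)\big)$.

A differentiable concave function is maximal exactly where its gradient vanishes. So $u=y$ attains the supremum in (1) if and only if $T^*Tx=T^*S_\gamma(Ty)$. In other words, for all $x,y\in\mathbb R^N$,
$$
\Phi(x)+\tfrac12\|x-y\|_T^2\ \ge\ H(y),
\quad\text{with equality if and only if } x=T^\dagger S_\gamma(Ty). \tag{3}
$$
Since $H(y)$ does not depend on $x$, this proves the theorem. $\blacksquare$

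The proof of Theorem 1 is complete and uses nothing from the remaining sections.

## 3. Previous proofs, and what is new

### Previous proofs

I know of three earlier routes to Theorem 1.

**(a) Cyclic monotonicity.** Geppert and Plonka [1] study the set-valued map $(T^\dagger S_\gamma T)^{-1}-I$. They use firm nonexpansiveness and Browder's fixed point theorem to show that its values are nonempty. They then verify cyclic monotonicity for cycles of every length, and conclude with the theorems of Minty and Rockafellar.

**(b) Moreau's characterization and conjugate duality.** Moreau [3] proved that a nonexpansive gradient of a convex function on a Hilbert space is a proximity operator. Hasannasab, Hertrich, Neumayer, Plonka, Setzer and Steidl [2, Theorem 3.3] verify these hypotheses in the inner product induced by $T$.

Combettes [4, Proposition 3.9 and Remark 3.10(iv)] had already deduced from Moreau's theorem that $B^*\circ\operatorname{prox}_g\circ B$ is a proximity operator whenever $\|B\|\le1$. This applies here because $T$ is an isometry on $(\mathbb R^N,\|\cdot\|_T)$ with adjoint $T^\dagger$. The theory of proximal compositions [5], [6, Proposition 3.10] develops this result through conjugate calculus.

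These deductions can be brief because the existence and convexity of $\Phi$ come from the cited theory. The short proof of Moreau's result in [7, Theorem 2.1], for example, uses Fenchel biconjugation, the conjugate of a sum, Moreau's decomposition and the gradient formula for Moreau envelopes.

**(c) Partial minimization.** The simplest direct proof I know is [2, Theorem 3.4]. It starts from the fact that $S_\gamma$ is the proximity operator of $\gamma\|\cdot\|_1$, and splits the minimization variable along $\operatorname{ran}T\oplus\ker T^*$. It then moves the projection onto $\operatorname{ran}T$ through the argmin and reparametrizes that subspace. In our normalization, the resulting function is
$$
f(x)=\inf_{w\in\ker T^*}\Big\{\gamma\|Tx+w\|_1+\tfrac12\|w\|^2\Big\}.
$$
One must still know that this infimum is convex and lower semicontinuous. That step is left implicit in [2]. In finite dimensions it follows from two standard results: partial minimization preserves convexity, and finite convex functions are continuous.

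### Credit for the construction

Formula (2) is the *deconvolution* of $H$ by $\frac12\|\cdot\|_T^2$. I take this device, including the passage between (1) and (2), from Hiriart-Urruty and Plazanet [8], who used it to revisit Moreau's decomposition theorem. The link between soft shrinkage and the Huber function is classical. It is recalled in [2] and used for total variation shrinkage in [9].

The function $\Phi$ itself is not new. Expanding the square in (1) gives Moreau's function $\psi^*-\frac12\|\cdot\|_T^2$, where $\psi(u)=\frac12\|S_\gamma(Tu)\|^2$ and the conjugate is taken in $\langle\cdot,\cdot\rangle_T$.

### What is new

The contribution is the proof in Section 2, which to my knowledge has not been given for this theorem. Its key observation is that **the stationarity condition for the supremum (1) is exactly the normal equation defining $T^\dagger S_\gamma(Ty)$.** Deconvolution therefore identifies the proximity operator immediately, with no duality argument. The proof is simpler in three respects.

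1. **It needs no theory of proximity operators.** Compared with (a) and (b), it drops the nonexpansiveness estimate, conjugates, subdifferentials and the characterization theorems. Compared with (c), it does not even use that $S_\gamma$ is a proximity operator.

2. **It needs no geometry of the frame.** The orthogonal splitting, the projector $TT^\dagger$ and the auxiliary variable in $\ker T^*$, which make up the work in (c), do not occur. The pseudoinverse enters once, through its definition. A redundant frame takes exactly the same argument as an orthonormal basis.

3. **It leaves no side conditions to check.** Convexity and lower semicontinuity are read off from (2). The existence, uniqueness and value of the minimizer all come from the equality case of (3).

The prerequisites are only the first-derivative tests for convexity and for the maximum of a concave function, and the fact that a supremum of continuous convex functions is convex and lower semicontinuous.

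## 4. The same proof in Hilbert space

Routes (b) and (c) also give a more general theorem. We show that the two steps above give it as well, so the simplification costs no generality.

Let $\mathcal X,\mathcal K$ be real Hilbert spaces, and let $T:\mathcal X\to\mathcal K$ be bounded and linear with closed range. Let $\Pi$ be the orthogonal projection onto $\ker T$. For a fixed $\alpha>0$,
$$
\|x\|_T^2=\alpha\|Tx\|^2+\|\Pi x\|^2
$$
defines an equivalent Hilbert norm on $\mathcal X$. The introduction of [1] uses $\alpha=1$, and [2] uses $\alpha=\|T\|^{-2}$. By definition, $T^\dagger z$ is the unique $x$ with $T^*Tx=T^*z$ and $\Pi x=0$.

**Theorem 2** ([2, Theorem 3.3]). *Let $b\in\mathcal K$, and let $P$ be the proximity operator of a proper, convex, lower semicontinuous function $g$ on $\mathcal K$. Then $y\mapsto T^\dagger P(Ty+b)$ is the proximity operator, for $\|\cdot\|_T$, of a proper, convex, lower semicontinuous function $\Phi:\mathcal X\to(-\infty,+\infty]$.*

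The role of the Huber function is now played by the Moreau envelope
$$
M(z)=\min_{w\in\mathcal K}\big\{g(w)+\tfrac12\|w-z\|^2\big\}.
$$
We use the textbook facts that $M$ is real-valued, convex and Fréchet differentiable with $\nabla M=I-P$, and that $P$ is monotone [10, Propositions 12.15, 12.28 and 12.30]. For soft shrinkage, these were visible from the formula. We also use that a differentiable function with monotone gradient is convex, as one sees by restricting it to lines.

*Proof.* Put
$$
H(u)=\alpha M(Tu+b)-\alpha\langle b,Tu\rangle+\tfrac12\|\Pi u\|^2,
\qquad
\Phi(x)=\sup_{u\in\mathcal X}\Big\{H(u)-\tfrac12\|u-x\|_T^2\Big\}.
$$

*Step 1.* The function $H$ is continuous and convex. The substitution $u=x+v$ shows, as before, that $\Phi$ is convex and lower semicontinuous. Taking $u=x$ gives $\Phi(x)\ge H(x)>-\infty$.

*Step 2.* In the original inner product of $\mathcal X$, the gradient in $u$ of the expression in braces is
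$$
\alpha T^*\big(Tu-P(Tu+b)\big)+\Pi u-\alpha T^*T(u-x)-\Pi(u-x)
=\alpha T^*\big(Tx-P(Tu+b)\big)+\Pi x .
$$
Since $P$ is monotone, so is $u\mapsto T^*P(Tu+b)$. Hence the expression in braces is concave in $u$.

The two terms on the right lie in $(\ker T)^\perp$ and $\ker T$ respectively, so their sum vanishes exactly when both do. At $u=y$, this means $x=T^\dagger P(Ty+b)$. Therefore
$$
\Phi(x)+\tfrac12\|x-y\|_T^2\ge H(y),
\quad\text{with equality if and only if } x=T^\dagger P(Ty+b).
$$
The equality case shows that $\Phi$ is finite somewhere, hence proper, and it identifies the unique minimizer. $\blacksquare$

## 5. Two remarks on Theorem 1

**How close $\Phi$ is to $\gamma\|T\cdot\|_1$.** One motivation in [1] is to use frame shrinkage in place of the proximity operator of the analysis $\ell_1$ penalty. Formula (2) compares the two penalties directly.

Since $h$ is $\gamma$-Lipschitz and $h(w)\le\frac12w^2$, we have $h(a+w)-\frac12w^2\le\gamma|a|$. Applying this to each coordinate in (2) gives an upper bound for $\Phi$. Taking $v=0$ and using $h(a)\ge\gamma|a|-\frac12\gamma^2$ gives a lower bound. Together they read
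$$
\gamma\|Tx\|_1-\tfrac12L\gamma^2\ \le\ \Phi(x)\ \le\ \gamma\|Tx\|_1 .
$$
See [6, Section 3.3] for such comparisons in the general setting of proximal compositions.

**The inner product cannot in general be Euclidean.** Take $T(y_1,y_2)=(y_1+y_2,\,y_2)$. On the open set where $y_1+y_2>\gamma$ and $|y_2|<\gamma$, we have
$$
T^\dagger S_\gamma(Ty)=(y_1+y_2-\gamma,\ 0).
$$
This map stretches Euclidean lengths in the direction $(1,1)$ by the factor $\sqrt2$. Proximity operators of convex functions are nonexpansive, so $T^\dagger S_\gamma T$ is not one for the Euclidean inner product.
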